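\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title{Fast wins in biased Maker--Breaker games by counting stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Mikala\v{c}ki and Stojakovi\'c: for $2\le b\le \alpha n/\ln n$, Maker wins the $(1:b)$ Perfect Matching game on $K_n$ within $n/2+O(b\ln b)$ moves. Breaker's degrees are controlled throughout by counting the stars in his graph. The same method shows that, for the same biases, Maker wins the Hamilton Cycle game within $n+O(b\ln b)$ moves.
\end{abstract}

\section{Introduction}

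A $(1:b)$ Maker--Breaker game on the complete graph $K_n$ is played in rounds. In each round Breaker takes $b$ edges that nobody owns yet, and then Maker takes one. The number $b$ is the \emph{bias}. Maker's aim is to own a perfect matching in the \emph{Perfect Matching game}, where $n$ is even, and a Hamilton cycle in the \emph{Hamilton Cycle game}. The books of \citet{Beck} and \citet{HKSSbook} give the general background.

In both games the largest bias that Maker can overcome is $(1+o(1))n/\ln n$. \citet{CE} showed that with a larger bias Breaker isolates a vertex. Building on the work of \citet{GS}, \citet{K} showed that with a smaller bias Maker obtains a Hamilton cycle, and does so within $14n$ moves.

Once Maker is known to win, one can ask how many moves she has to spend beyond the $n/2$ or $n$ edges of her target. For $b=1$ one extra move is necessary and sufficient, as shown by \citet{HKSS} for perfect matchings and by \citet{HS} for Hamilton cycles. Larger biases were studied by \citet{MS}, and our main purpose is to give a simpler proof of their first theorem.

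\begin{theorem}[\citealp{MS}, Theorem 1.1]\label{thm:PM}
There are constants $\alpha,C>0$ with the following property. If $n$ is even and large enough and $2\le b\le \alpha n/\ln n$, then Maker wins the $(1:b)$ Perfect Matching game on $K_n$ in at most $n/2+Cb\ln b$ moves.
\end{theorem}

The original proof first builds a matching that misses $\Theta(b\ln b)$ vertices and then finishes the game on those vertices. We keep this outline. The difficulty is to keep Breaker's degrees small on the shrinking set of unmatched vertices. \citet{MS} bound his average degree by choosing both ends of each edge with care, and then bound his maximum degree by a backward induction together with a version of the minimum degree theorem of \citet{GS}. To finish, they adapt Krivelevich's Hamiltonicity theorem to a board with missing edges.

We replace all three degree arguments by one invariant (Lemma~\ref{lem:stars}): the average number of stars $K_{1,k}$ per vertex in Breaker's graph, with $k\approx\ln b$, stays below a fixed bound. In the first stage Maker just takes a vertex that lies in the most stars and matches it arbitrarily. The same invariant protects her in the second stage, where a union bound and Hall's theorem complete the matching. No Hamiltonicity argument is needed.

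With one more stage, the strategy also produces a Hamilton cycle.

\begin{theorem}\label{thm:HC}
There are constants $\alpha,C>0$ with the following property. If $n$ is large enough and $2\le b\le \alpha n/\ln n$, then Maker wins the $(1:b)$ Hamilton Cycle game on $K_n$ in at most $n+Cb\ln b$ moves.
\end{theorem}

This strengthens the other two upper bounds of \citet{MS}, which are $n+O(b^2\ln b)$ for $b=o(\ln n/\ln\ln n)$ and $n+O(b^2\ln^5n)$ for $b\le\delta\sqrt{n/\ln^5 n}$ with a small constant $\delta$. For biases up to $(1-o(1))n/\ln n$, \citet{BPM,BHC} proved the bounds $n/2+o(n)$ and $n+O(n/\sqrt{\ln n})$ for the two games. Their range of biases is wider than ours, while the error term in Theorem~\ref{thm:HC} is smaller than theirs when $b=o(n/\ln^{3/2}n)$. In the other direction, \citet{MS} gave the lower bounds $n/2+b/4$ and $n+b/2$ and asked whether the number of extra moves is linear in $b$. We do not settle that question.

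Several of our ingredients come from earlier work. Counting stars is a potential argument in the tradition of \citet{ES}, and in the second stage it does the job of the Box game of \citet{CE}. Obtaining expansion from random moves, as in Lemma~\ref{lem:expand}, is the idea of \citet{K}. Matchings in graphs where each vertex picks a few random neighbors go back to \citet{W}, and Hall's condition was used in the Perfect Matching game by \citet{SS} and \citet{FHK}. The last stage for Hamilton cycles uses the rotations of \citet{P}, with the pivots confined to a prescribed set as in \citet{BHC}.

Section~\ref{sec:prelim} contains the two lemmas. Theorem~\ref{thm:PM} is deduced from them in Section~\ref{sec:PM}, and Theorem~\ref{thm:HC} in Section~\ref{sec:HC}.

\subsection{Notation}

We write $M$ and $B$ for the current graphs of Maker and Breaker, and call an edge \emph{free} if it is in neither. For a graph $G$, a vertex $v$ and a vertex set $S$, the set of neighbors of $v$ in $S$ is $N_G(v,S)$, its size is $d_G(v,S)$, and the degree of $v$ is $d_G(v)$.

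We allow Maker to pass, and count a pass as a move. This gives her no advantage, since she could instead claim any free edge and ignore it until her strategy asks for it.

\section{Preliminaries}\label{sec:prelim}

We take $\alpha=10^{-8}$, assume $2\le b\le\alpha n/\ln n$, and set
\[
k=\lceil\ln b\rceil+4,\qquad D=160\,bk,\qquad m=10^5D .
\]
The constants are not optimized. We have $5\le k\le\min\{9\ln b,\ln n\}$, so $m\le n$ and $m=O(b\ln b)$. Also,
\begin{equation}\label{eq:m}
m^{1/k}=(1.6\cdot10^7)^{1/k}\,k^{1/k}\,b^{1/k}\le 28\cdot2\cdot3<200 .
\end{equation}

In both games, the first two stages of Maker's strategy have the following form. She maintains a set $U$ of at least $m$ vertices, initially $V(K_n)$, and groups her moves into \emph{steps} of at most $40$ moves each. Just before the first move of a step she \emph{selects} an \emph{active} vertex of $U$.
\begin{itemize}
\item In stage 1 all vertices of $U$ are active. At the end of each step, the selected vertex and at most two other vertices are removed from $U$.
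\item In stage 2 the set $U$ is fixed. At the end of each step the selected vertex becomes inactive, and the stage is over when no active vertex is left.
\end{itemize}

\begin{lemma}\label{lem:stars}
Maker can make her selections so that, whichever edges the players claim, every active vertex $v$ satisfies $d_B(v,U)\le |U|/100$ throughout stages 1 and 2.
\end{lemma}

\begin{proof}
Let $H$ be the graph on $U$ formed by the edges that Breaker owned at the time of the latest selection. Initially $H$ is empty, and at each selection it gains at most $40b$ edges. By a \emph{star} we mean a copy of $K_{1,k}$ in $H$ whose center is active. In stage 1 Maker selects a vertex that lies in the most stars. In stage 2 she selects an active vertex of largest degree in $H$. We show by induction that, initially and at the end of every step,
\begin{equation}\label{eq:inv}
\text{the number of stars is at most } |U|\binom Dk .
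\end{equation}

Suppose that there are $\Phi\le|U|\binom Dk$ stars after some step. Update $H$ at the next selection, and let $\Delta$ be the largest degree in $H$ of an active vertex. If $\Delta\le D$, then \eqref{eq:inv} holds after the new step, as no vertex is the center of more than $\binom Dk$ stars. So let $\Delta>D$. Each new edge lies in at most $2\binom{\Delta-1}{k-1}$ stars, and hence the number of new stars is at most
\[
80b\binom{\Delta-1}{k-1}=\frac{80bk}{\Delta}\binom\Delta k\le\frac12\binom\Delta k .
\]
In stage 2, making the selected vertex inactive destroys $\binom\Delta k$ stars, so \eqref{eq:inv} is preserved. In stage 1, let $\sigma$ be the number of stars that contain the selected vertex. Then $\sigma\ge\binom\Delta k$, and also $\sigma\ge6\Phi/|U|$, because every star has $k+1\ge6$ vertices. The number of stars left after the step is therefore at most
\[
\Phi+\frac\sigma2-\sigma\le\Bigl(1-\frac3{|U|}\Bigr)\Phi\le(|U|-3)\binom Dk .
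\]
Since $U$ loses at most three vertices, \eqref{eq:inv} is preserved again.

Now consider the position at the start of the game or at the end of a step. If an active vertex has degree $d>D$ in $H$, then \eqref{eq:inv} gives $(d/D)^k\le\binom dk/\binom Dk\le|U|$. Using $|U|\ge m$ and \eqref{eq:m}, we see that every active vertex $v$ has
\[
d_H(v)\le D|U|^{1/k}\le \frac{Dm^{1/k}}{m}\,|U|\le\frac{|U|}{500}.
\]
Until the next step ends, Breaker owns at most $80b$ edges inside $U$ that are not in this graph $H$. As $80b\le D\le|U|/10^5$, the lemma follows.
\end{proof}

From now on Maker always selects as in Lemma~\ref{lem:stars}. The next lemma says what she achieves in stage 2. Given a \emph{target set} $Y_v\subseteq U$ for each $v\in U$, we write
\[
\Gamma(S)=\bigcup_{v\in S}N_M(v,Y_v)\qquad\text{for }S\subseteq U .
\]

\begin{lemma}\label{lem:expand}
Suppose that at the start of stage 2 we fix an integer $t\ge|U|/10$ and target sets of size at least $5t$. Then Maker can play stage 2, in $40|U|$ moves, so that afterwards
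\begin{equation}\label{eq:exp}
|\Gamma(S)|>3\min\{|S|,t\}\qquad\text{for every nonempty }S\subseteq U .
\end{equation}
\end{lemma}

\begin{proof}
Every step has $40$ moves. In each of them, with $v$ the selected vertex, Maker picks a vertex $w\in Y_v\setminus\{v\}$ with $vw\notin B$. She claims $vw$, or passes if she already owns it. By Lemma~\ref{lem:stars} she has at least $5t-1-|U|/100\ge9t/2$ choices for $w$.

Fix a strategy of Breaker, and let Maker make each pick uniformly at random. If \eqref{eq:exp} fails, then it fails for a set $S$ of some size $s\le t$, and all $40s$ picks made for the vertices of $S$ lie in some set $T\subseteq U$ of size $3s$. For fixed $S$ and $T$, each of these picks lies in $T$ with probability at most $2s/(3t)$, conditionally on all earlier play. The number of pairs $(S,T)$ is at most $(e|U|/s)^{4s}\le(30t/s)^{4s}$. So \eqref{eq:exp} fails with probability at most
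\[
\sum_{s=1}^t\Bigl(\frac{30t}{s}\Bigr)^{4s}\Bigl(\frac{2s}{3t}\Bigr)^{40s}
\le\sum_{s\ge1}\Bigl(30^4\,(2/3)^{40}\Bigr)^s\le\sum_{s\ge1}10^{-s}<1 .
\]
Thus no strategy of Breaker is certain to prevent \eqref{eq:exp}. Stage 2 is a finite game of perfect information, so Maker has a strategy for her picks that guarantees \eqref{eq:exp}.
\end{proof}

\section{Proof of Theorem~\ref{thm:PM}}\label{sec:PM}

\begin{proof}
Maker plays in two stages.

\medskip\noindent\textbf{Stage 1.} Here $U$ is the set of vertices that Maker has not touched, and each step is a single move. She joins the selected vertex to any other vertex of $U$ by a free edge, which exists by Lemma~\ref{lem:stars}. She stops when $|U|=m$; recall that $n$ and $m$ are even. Her graph is then a perfect matching of $V(K_n)\setminus U$.

\medskip\noindent\textbf{Stage 2.} Maker sets $t=m/10$ and splits $U$ into halves $X_1$ and $X_2$ of size $5t$. The target set of a vertex is the half that does not contain it. She plays as in Lemma~\ref{lem:expand}.

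\medskip
We check that $M$ now contains a perfect matching between $X_1$ and $X_2$. Call a subset $S$ of either half \emph{deficient} if $|\Gamma(S)|<|S|$. By Hall's theorem, it is enough to show that no subset of $X_1$ is deficient. By \eqref{eq:exp}, every deficient set $S$ has $|S|>|\Gamma(S)|>3t$. Suppose that $S\subseteq X_1$ is deficient, and let $S'=X_2\setminus\Gamma(S)$. Maker has no edge between $S$ and $S'$, so
\[
|\Gamma(S')|\le5t-|S|<5t-|\Gamma(S)|=|S'|<2t .
\]
Then $S'$ is a deficient set with fewer than $3t$ vertices, which is impossible.

Maker has therefore won, after $(n-m)/2+40m=n/2+O(b\ln b)$ moves.
\end{proof}

\section{Proof of Theorem~\ref{thm:HC}}\label{sec:HC}

\begin{proof}
We describe three stages, and then verify that Maker can carry them out.

\medskip\noindent\textbf{Stage 1.} Maker's graph is a disjoint union of paths, and $U$ is the set of its vertices of degree at most one. Let $Z\subseteq U$ consist of the isolated vertices, and let $W=U\setminus Z$ consist of the ends of the nontrivial paths. All three sets are updated at the end of each step. In a step, Maker uses one or two moves to raise the degree of the selected vertex $v$ to two. If $|W|>|U|/20$, each of these moves joins $v$ to a vertex of $W$ on another path. Otherwise each of them joins $v$ to an isolated vertex. She stops as soon as $|U|\le m+2$. From then on $U$, $Z$ and $W$ are fixed, and we write $u=|U|$.

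\medskip\noindent\textbf{Stage 2.} Maker plays as in Lemma~\ref{lem:expand}, with $t=\lceil u/6\rceil$ and with $Y_v=Z$ for all $v\in U$.

\medskip\noindent\textbf{Stage 3.} For each nontrivial path built in stage 1, call the pair of its ends a \emph{link}. The links are disjoint and avoid $Z$. Let $G$ be the graph on $U$ consisting of the links and of Maker's edges inside $U$. A path or cycle of $G$ is \emph{proper} if it contains every link that meets it. A \emph{booster} is a non-edge of $G$ whose addition creates a proper Hamilton cycle or increases the maximum length of a proper path. Maker claims free boosters until $G$ has a proper Hamilton cycle.

\medskip
Replacing each link of that cycle by its path gives a Hamilton cycle of $K_n$ in $M$. Stage 1 builds a forest, so it takes fewer than $n$ moves. Stage 2 takes $40u$ moves, and stage 3 takes at most $u$. The total is $n+O(b\ln b)$, as required. It remains to justify each stage.

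\medskip\noindent\textbf{Stage 1.} In each move there are at least $|U|/20-2$ candidates for the new neighbor of $v$. By Lemma~\ref{lem:stars}, Breaker has blocked at most $|U|/100$ of them, so the move can be made. A step removes $v$ and at most two other vertices from $U$, and hence $|U|\ge m$ throughout.

The inequality $|W|\le|U|/10$ holds initially, and every step preserves it. Indeed, if $|W|>|U|/20$, then $|W|$ drops by two and $|U|$ drops by at most three. Otherwise $|W|$ grows to at most $|U|/20+2$ and $|U|$ drops by one.

\medskip\noindent\textbf{Stage 2.} We have $t\ge u/10$ and $|Z|\ge9u/10\ge5t$, so Lemma~\ref{lem:expand} applies. Property \eqref{eq:exp} then holds for the rest of the game.

\medskip\noindent\textbf{Stage 3.} By Lemma~\ref{lem:stars}, Breaker has at most $u^2/200$ edges inside $U$ when stage 1 ends. Afterwards he claims at most $41ub\le u^2/10^6$ further edges. The following claim therefore shows that a free booster is always available.

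\begin{claim}
If $G$ has no proper Hamilton cycle, then it has more than $u^2/72$ boosters.
\end{claim}

To prove the claim, let $P$ be a longest proper path and fix one of its ends, $x$. Consider any proper path $Q$ on $V(P)$ from $x$ to some vertex $z$, and let $w\in\Gamma(\{z\})$. Since $w\in Z$ meets no link, maximality forces $w$ to lie on $Q$. Let $w'$ be the next vertex after $w$ on $Q$ in the direction of $z$. Then $Q-ww'+wz$ is a proper path on $V(P)$ from $x$ to $w'$, which we call a \emph{rotation} of $Q$ at $w$. Let $R$ be the set of all ends, other than $x$, of $P$ and of the paths obtained from it by repeated rotations.

We show that every $w\in\Gamma(R)$ lies in $R$ or is adjacent on $P$ to a vertex of $R$. Let $w\in\Gamma(\{z\})\setminus R$, where $z\in R$ is an end of a path $Q$ obtained from $P$ by rotations. Every edge deleted by a rotation has an end in $R$, so we are done if an edge of $P$ at $w$ was deleted on the way to $Q$. Otherwise $w$ has the same neighbors on $Q$ as on $P$, and rotating $Q$ at $w$ shows that one of them is in $R$.

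It follows that $|\Gamma(R)|\le3|R|$. By \eqref{eq:exp}, this gives $|R|>t$ and $|V(P)|\ge|\Gamma(R)|>3t\ge u/2$. Repeating the argument with each $z\in R$ as the fixed end, we find more than $t^2/2\ge u^2/72$ pairs that are the ends of a proper path on $V(P)$.

Adding any such pair to $G$ closes a proper cycle on $V(P)$. If $V(P)=U$, this is a proper Hamilton cycle. If not, the set $S=U\setminus V(P)$ satisfies $0<|S|<3t$, so $|\Gamma(S)|>|S|$ by \eqref{eq:exp}. Hence some $y\in S$ has a neighbor $w\in Z$ on the cycle. Delete an edge of the cycle at $w$, add $wy$, and add the link at $y$ if there is one. The other end of that link is outside $V(P)$, because $P$ is proper. The result is a proper path longer than $P$. In either case the pair cannot already be an edge of $G$, and it is a booster. This proves the claim and the theorem.
\end{proof}

\end{document}
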